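\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\lb}{\lambda}
\newcommand{\imp}{\supset}
\newcommand{\redd}{\twoheadrightarrow}
\newcommand{\conv}{\leftrightarrow}
\newcommand{\lbc}{\lambda\mathsf{C}}
\newcommand{\lmc}{\lambda\mu\mathsf{C}}
\newcommand{\VFS}{\mathit{VFS}}
\newcommand{\CPS}{\mathit{CPS}}
\newcommand{\CNF}{\mathit{CNF}}
\newcommand{\cps}{\mathit{cps}}
\newcommand{\KV}{\underline{\VFS}^{\mu}}
\newcommand{\KC}{\underline{\CPS}^{\mu}}
\newcommand{\lt}[3]{\mathsf{let}\,#1:=#2\,\mathsf{in}\,#3}
\newcommand{\cs}[2]{\mathsf{case}\,#1\,\{#2\}}
\newcommand{\cut}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\gcut}[2]{\langle #1\,\|\,#2\rangle}
\newcommand{\pl}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
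\newcommand{\dd}{\mathsf{d}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hm}{\hat\mu}
\newcommand{\ex}{\mathsf{e}}
\newcommand{\nf}{\mathsf{n}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\ltv}{\mathit{let}_v}
\newcommand{\etalt}{\eta_{\mathit{let}}}
\newcommand{\name}{\mathit{name}}
\newcommand{\assoc}{\mathit{assoc}}
\newcommand{\match}{\mathit{match}}

\title{Compiling Classical Proofs With Continuations:\\ Two Reflections and an Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Esp\'irito Santo and Mendes factor the CPS-translation of Moggi's computational lambda-calculus ($\lbc$) as a translation into a sequent calculus, the value-filling style (VFS), followed by an isomorphism. They show that the first factor simulates reduction, and leave classical logic for future work. We extend the factorization to full classical propositional logic, and determine for which targets the simulation can be strengthened to a reflection. The source is a conservative extension of $\lbc$ with control, sums and products; it is confluent and, when typed, strongly normalizing. The sequent calculus obtained from VFS by admitting covariables as formal contexts is a reflection of this source. So is the fragment of VFS that corresponds to generalized applications, and there the target reduction is ordinary $\beta$-reduction of CPS terms. VFS itself, which lies between these two systems, is not a reflection: already for $\lbc$, any reflection onto VFS would have to translate the looping term $\Omega$ to a term with a normal form.
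\end{abstract}

\section{Introduction}\label{sec:intro}

Translating a call-by-value program to continuation-passing style (CPS) and back amounts to normalizing it with respect to some administrative rules of the source language \cite{FSDF,SF}. Sabry and Wadler \cite{SW} expressed this as a \emph{reflection} of the CPS target in Moggi's calculus $\lbc$ \cite{Moggi}. The target is then isomorphic to a part of the source, every program reduces into that part, and every optimization done by reduction after compiling can be done by reduction before compiling.

Esp\'irito Santo and Mendes \cite{ESM} gave the CPS-translation a proof-theoretical explanation. They translate $\lbc$ into a fragment $\VFS$ of the sequent calculus $LJQ$, and prove that the translation simulates reduction, that $\VFS$ is isomorphic to a CPS target, and that the composite is the CPS-translation \cite[Theorems 1--3]{ESM}. Two questions remain. First, their translation is shown to be a simulation, whereas the result it explains is a reflection. Second, the logic is minimal implicational logic, whereas CPS is able to interpret classical logic. They defer the classical case, for lack of a standard extension of $\lbc$ with control.

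We answer both questions. We define a conservative extension $\lmc$ of $\lbc$ for classical logic with implication and all finite sums and products. The three CPS targets found in \cite{ESM} have classical versions, each isomorphic to a fragment of the sequent calculus, and the CPS-translation factors accordingly (Theorems \ref{thm:sim} and \ref{thm:dec}). The relation of each target with the source is shown in Fig.~\ref{fig:summary}.

\begin{figure}[h]
\centering
\begin{tabular}{l|l|l}
Target & Description & Relation with $\lmc$\\ \hline
$\KV\cong\KC$ & a call may end in a covariable & reflection (Theorem \ref{thm:refl})\\
$\VFS^\mu\cong\CPS^\mu$ & such covariables are $\eta$-expanded & no reflection (Theorem \ref{thm:no})\\
$\CNF^\mu\cong\cps^\mu$ & also, no pending substitutions & reflection (Theorem \ref{thm:sub})
\end{tabular}
\caption{The three targets. The middle one extends the system $\VFS$ of \cite{ESM}.}
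\label{fig:summary}
\end{figure}

The middle row says that the simulation of \cite{ESM} cannot be upgraded to a reflection, and that changing the translation does not help. The cause is in the target, which has no proper tail calls: every function call adds a frame to the continuation. It suffices either to have tail calls (top row) or to remove the added frames at once (bottom row).

The source calculus is justified by these results. It is confluent, and its equality is exactly $\beta$-equality of CPS-translations (Theorem \ref{thm:beta}). Its typed terms are strongly normalizing (Theorem \ref{thm:sn}).

The closest earlier work on the classical side is Hasegawa's complete call-by-value $\lb\mu$-calculus \cite{H1,H2}, from which we take the grammar of the implicational fragment and most of its rules. That calculus identifies terms modulo three equations, including associativity of let-expressions, and the use of associativity in both directions is described there as indispensable. Here the three equations are oriented. This is what keeps the reduction relation of $\lbc$ unchanged, and makes the reflection a statement about plain terms.

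\textbf{Plan of the paper.} Section \ref{sec:back} fixes terminology. Section \ref{sec:source} defines $\lmc$. Section \ref{sec:vfs} gives the translation into the sequent calculus and decomposes the CPS-translation. Section \ref{sec:bds} inverts the translation and states the main reflection. Section \ref{sec:sub} treats the other two targets. Section \ref{sec:conc} discusses related work and what remains open. The proofs are in Appendix \ref{sec:proofs}.

\section{Background}\label{sec:back}

\textbf{Preliminaries.} Expressions are taken modulo renaming of bound variables, and bound variables are chosen so as to avoid capture. Reduction rules apply in any context. We write $\redd$ for reduction in zero or more steps and $\conv$ for convertibility. Every expression counts among its own reducts. A map $f$ is \emph{monotone} if $M\to N$ implies $f(M)\redd f(N)$.

\begin{defn}
Let $f:\Lambda_1\to\Lambda_2$ and $g:\Lambda_2\to\Lambda_1$ be monotone maps between calculi, with $M\redd g(f(M))$ for all $M$. Then $(f,g)$ is a \textbf{pre-Galois connection}. It is a \textbf{Galois connection} if also $f(g(Y))\redd Y$ for all $Y$, and a \textbf{reflection} in $\Lambda_1$ of $\Lambda_2$ if also $f(g(Y))=Y$ for all $Y$.
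\end{defn}

An \emph{equational correspondence} is defined like a Galois connection, with $\conv$ in place of $\redd$. The following facts are immediate. Reflections compose. In a Galois connection, $f(M)\redd Y$ iff $M\redd g(Y)$. In a reflection, $g$ is injective. In a pre-Galois connection, $M\conv N$ iff $f(M)\conv f(N)$, and confluence of $\Lambda_2$ implies confluence of $\Lambda_1$.

We use one theorem from the literature: a combinatory reduction system that is orthogonal, that is, left-linear and without overlaps, is confluent \cite{KOR}. It applies in particular to the $\lb$-calculus with constructors and case-expressions, equipped with unrestricted $\beta$-reduction and selection of the matching branch. We call that calculus $\Lambda$.

\textbf{Computational lambda-calculus.} We use the version of $\lbc$ in \cite{DL,ESM}. Its terms are $x$, $\lb x.M$, $MN$ and $\lt xMN$. Its rules are the instances, on these terms, of the rules $B$, $\ltv$, $\etalt$, $\name$ and $\assoc$ of Table \ref{tab:source}; rule $\name$ gathers the rules $\mathit{let}_1$ and $\mathit{let}_2$ of \cite{ESM}. As there, the $\eta$-rule for functions is left out.

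\textbf{The value-filling style.} The terms of $\VFS$ \cite{ESM} are $\uparrow\!V$ and $\mathsf C_v(V,c)$. The values are $x$ and $\lb x.M$, and the \emph{formal contexts} $c$ are $x.M$ and $(W,x.M)$. The rules are
\[
\mathsf C_v(\lb x.M,(W,y.N))\to\mathsf C_v(W,x.M'),\qquad \mathsf C_v(V,x.M)\to[V/x]M,
\]
where $M'$ is $M$ with its final $\uparrow\!V$ replaced by $\mathsf C_v(V,y.N)$. We recover $\VFS$, its translation, and the system $\CNF$ of generalized applications in Section \ref{sec:sub}.

\section{A classical computational lambda-calculus}\label{sec:source}

\textbf{Syntax and reduction.} The calculus $\lmc$ is defined in Table \ref{tab:source}. Besides variables it has \emph{covariables} $a,b,k$, as in the $\lb\mu$-calculus \cite{Parigot}, and constructors $\dd$ of fixed arities. A pattern $p$ has the form $\dd(\vec x)$ and binds $\vec x$; the patterns of a case-expression have distinct constructors. An \emph{expression} $E$ is a term or a jump.

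A \emph{prefix} $L$ is a let- or case-expression with holes for its $n$ bodies, and $L\pl{E_i}$ abbreviates $L\pl{E_1,\dots,E_n}$. A context $\CC$ is a \emph{jump context} if $\CC[M]$ is a jump. For such $\CC$, the structural substitution $[\CC/a]E$ replaces, recursively, each jump $[a]M$ in $E$ by $\CC[M]$.

\begin{table}[t]
\[
\begin{array}{rrcl}
\text{(terms)}&M,N&::=&x\mid\lb x.M\mid\dd(\vec M)\mid MN\mid\mu a.J\mid L\pl{N_1,\dots,N_n}\quad(n\ge1)\\
\text{(jumps)}&J&::=&[a]M\mid L\pl{J_1,\dots,J_n}\quad(n\ge0)\\
\text{(values)}&V,W&::=&x\mid\lb x.M\mid\dd(\vec V)\\
\text{(prefixes)}&L&::=&\lt xM\Box\mid\cs M{p_1.\Box,\dots,p_n.\Box}\\
\text{(frames)}&\F&::=&\Box N\mid V\Box\mid\dd(\vec V,\Box,\vec N)\mid\cs\Box{p_i.E_i}\\
\text{(contexts)}&\CC&::=&[a]\Box\mid\lt x\Box E
\end{array}
\]
\[
\begin{array}{rrcll}
(B)&(\lb x.M)N&\to&\lt xNM\\
(\ltv)&\lt xVE&\to&[V/x]E\\
(\match)&\cs{\dd(\vec V)}{\dots,\dd(\vec x).E,\dots}&\to&[\vec V/\vec x]E\\
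(\etalt)&\lt xMx&\to&M\\
(\etalt)&\lt xM{[a]x}&\to&[a]M\\
(\name)&\F[M]&\to&\lt xM{\F[x]}&(\mathrm i)\\
(\assoc)&\CC[L\pl{N_i}]&\to&L\pl{\CC[N_i]}\\
(\mu_1)&\CC[\mu a.J]&\to&[\CC/a]J&(\mathrm{ii})\\
(\mu_2)&\lt x{\mu a.J}N&\to&\mu b.[(\lt x\Box{[b]N})/a]J\\
(\mu_3)&L\pl{N_1,\dots,\mu a.J,\dots,N_n}&\to&\mu a.L\pl{[a]N_1,\dots,J,\dots,[a]N_n}\\
(\eta_\mu)&\mu a.J&\to&J\backslash a&(\mathrm{iii})
\end{array}
\]
\caption{The calculus $\lmc$. Provisos: (i) $M$ is not a value. (ii) $\CC$ is a jump context. (iii) $J$ is $a$-plain.}
\label{tab:source}
\end{table}

Rule $\eta_\mu$ removes a $\mu a$ when $a$ is used only to return normally. The \emph{$a$-plain} jumps $J$, and the terms $J\backslash a$, are defined inductively:
\begin{itemize}
\item $[a]M$ is $a$-plain if $a$ is not free in $M$, and then $([a]M)\backslash a=M$;
\item $L\pl{J_i}$ is $a$-plain if $n\ge1$, $a$ is not free in $L$, and all $J_i$ are $a$-plain; then $L\pl{J_i}\backslash a=L\pl{J_i\backslash a}$.
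\end{itemize}

On a term of $\lbc$, only the rules of $\lbc$ apply, and the reduct is again in $\lbc$. Hence \emph{reduction in $\lmc$ is conservative over reduction in $\lbc$}, step by step. The two unusual rules, $\mu_3$ and the long form of $\eta_\mu$, join terms that have the same CPS-translation. For instance, $\lt x{uv}{\mu a.[b]w}$ and $\mu a.\lt x{uv}{[b]w}$ have the same translation, and in a reflection such terms must have a common reduct.

Each expression has exactly one of the following \emph{shapes}:
\[
V,\quad VW,\quad \mu a.J,\quad [a]M,\quad \lt xME,\quad \cs V{p_i.E_i},\quad \F[M]\ \text{ with $M$ not a value.}
\]
In the last shape, $\F$ and $M$ are unique, and both $M$ and $\F[x]$ are smaller than $\F[M]$. So we may define maps by recursion on size, with one clause per shape. Both kinds of substitution send values to values and non-values to non-values. A reduct of a value is a value. Therefore a step of $\F[M]$ below the root is either a step of $M$, or a step that turns $\F$ into another frame.

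\textbf{Types.} Types are given by $A,B::=X\mid A\imp B\mid\sum_{\dd\in I}\dd(\vec A_\dd)$, with $I$ finite. The last form is a sum of products, and covers $\top$, $\wedge$, $\bot$ and $\vee$. A context $\Gamma$ has declarations $x:A$ and $a:\mathsf{co}\,A$. Jumps are typed with a special symbol $\#$, and $C$ is a type or $\#$. Variables, abstractions, applications and constructors are typed as usual. The other rules are
\[
\frac{\Gamma\vdash M:A\quad(a:\mathsf{co}\,A)\in\Gamma}{\Gamma\vdash[a]M:\#}\qquad
\frac{\Gamma,a:\mathsf{co}\,A\vdash J:\#}{\Gamma\vdash\mu a.J:A}\qquad
\frac{\Gamma\vdash M:A\quad\Gamma,x:A\vdash E:C}{\Gamma\vdash\lt xME:C}
\]
\[
\frac{\Gamma\vdash M:\sum_{\dd\in I}\dd(\vec A_\dd)\qquad\Gamma,\vec x_\dd:\vec A_\dd\vdash E_\dd:C\ \ (\dd\in I)}{\Gamma\vdash\cs M{\dd(\vec x_\dd).E_\dd}:C}
\]
The term $\mu a.\cs M{}$ is \emph{ex falso}, so this is natural deduction for classical propositional logic. Both substitutions preserve typing, and subject reduction follows by inspection of the rules.

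\begin{thm}[Strong normalization]\label{thm:sn}
Every typable expression of $\lmc$ is strongly normalizing.
\end{thm}

This does not follow from the translations below, since they erase the continuation of a vacuous $\mu$-abstraction, together with all its redexes. We give a direct proof by monotone functionals.

\section{The value-filling style with covariables}\label{sec:vfs}

\textbf{The kernel.} The system $\KV$ is given in Table \ref{tab:kernel}. It is a fragment, with data types, of the call-by-value sequent calculus $LKQ$ in the syntax of Curien and Herbelin \cite{CH}. A command is a cut between a value and a formal context. The difference from $\VFS$ that matters is that a covariable is itself a formal context, so that $\cut V{W\cdot a}$ is a tail call. The substitutions $[V/x]$ and $[\kappa/a]$ are ordinary ones, and reduction is stable under both. An \emph{object} is a member of any of the five syntactic classes.

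\begin{table}[t]
\[
\begin{array}{rrclrrcl}
\text{(terms)}&P&::=&\mu a.S&\text{(commands)}&S,T&::=&\cut Vc\\
\text{(values)}&V,W&::=&x\mid\lb x.P\mid\dd(\vec V)\quad&\text{(continuations)}&\kappa&::=&a\mid x.S\\
&&&&\text{(formal contexts)}&c&::=&\kappa\mid W\cdot\kappa\mid\{p_i.S_i\}
\end{array}
\]
\[
\begin{array}{rrcll}
(B_v)&\cut{\lb x.\mu a.S}{W\cdot\kappa}&\to&\cut W{x.[\kappa/a]S}\\
(\sigma_v)&\cut V{x.S}&\to&[V/x]S\\
(\match)&\cut{\dd(\vec V)}{\{\dots,\dd(\vec x).S,\dots\}}&\to&[\vec V/\vec x]S\\
(\eta_k)&x.\cut x\kappa&\to&\kappa&\text{if $x$ is not free in $\kappa$}
\end{array}
\]
\[
\frac{\Gamma\vdash V:A\quad\Gamma|A\vdash c}{\Gamma\vdash\cut Vc:\#}\qquad
\frac{(a:\mathsf{co}\,A)\in\Gamma}{\Gamma|A\vdash a}\qquad
\frac{\Gamma,x:A\vdash S:\#}{\Gamma|A\vdash x.S}
\]
\[
\frac{\Gamma\vdash W:A\quad\Gamma|B\vdash\kappa}{\Gamma|A\imp B\vdash W\cdot\kappa}\qquad
\frac{\Gamma,\vec x_\dd:\vec A_\dd\vdash S_\dd:\#\ \ (\dd\in I)}{\Gamma|\sum_{\dd\in I}\dd(\vec A_\dd)\vdash\{\dd(\vec x_\dd).S_\dd\}}
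\]
\caption{The kernel $\KV$. Values and terms are typed as in $\lmc$.}
\label{tab:kernel}
\end{table}

\textbf{The translation.} The left half of Table \ref{tab:trans} defines a value $V^\circ$, a command $(E;\kappa)$ and a term $M^\bullet$ of the kernel. For a jump $J$, the command $(J;\kappa)$ does not depend on $\kappa$, and we denote it by $J^\bullet$. Types are left as they are.

\begin{table}[t]
\small
\[
\begin{array}{rcl@{\qquad}rcl}
x^\circ&=&x&x^\dagger&=&x\\
(\lb x.M)^\circ&=&\lb x.M^\bullet&(\lb x.M)^\dagger&=&\lb x.\overline M\\
\dd(\vec V)^\circ&=&\dd(\vec V^\circ)&\dd(\vec V)^\dagger&=&\dd(\vec V^\dagger)\\
M^\bullet&=&\mu a.(M;a)&\overline M&=&\lb a.(M:a)\\
(V;\kappa)&=&\cut{V^\circ}\kappa&(V:K)&=&KV^\dagger\\
(VW;\kappa)&=&\cut{V^\circ}{W^\circ\cdot\kappa}&(VW:K)&=&V^\dagger W^\dagger K\\
(\mu a.J;\kappa)&=&[\kappa/a](J;a)&(\mu a.J:K)&=&[K/a](J:a)\\
([a]M;\kappa)&=&(M;a)&([a]M:K)&=&(M:a)\\
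(\lt xME;\kappa)&=&(M;x.(E;\kappa))&(\lt xME:K)&=&(M:\lb x.(E:K))\\
(\cs V{p_i.E_i};\kappa)&=&\cut{V^\circ}{\{p_i.(E_i;\kappa)\}}&(\cs V{p_i.E_i}:K)&=&\cs{V^\dagger}{p_i.(E_i:K)}\\
(\F[M];\kappa)&=&(M;x.(\F[x];\kappa))&(\F[M]:K)&=&(M:\lb x.(\F[x]:K))
\end{array}
\]
\caption{The translation into $\KV$ (left) and the CPS-translation (right). In the fourth row $a$ is fresh. In the last row $M$ is not a value and $x$ is fresh.}
\label{tab:trans}
\end{table}

\begin{thm}[Simulation]\label{thm:sim}\quad
\begin{enumerate}
\item If $M\to N$ in $\lmc$, then $M^\bullet\redd N^\bullet$ in $\KV$.
\item If the step is by $\name$, $\assoc$, $\mu_1$, $\mu_2$ or $\mu_3$, then $M^\bullet=N^\bullet$.
\item If $\Gamma\vdash M:A$, then $\Gamma\vdash M^\bullet:A$.
\end{enumerate}
\end{thm}

\textbf{The negative translation.} The right half of Table \ref{tab:trans} is Plotkin's colon translation \cite{Plotkin}, in the form used in \cite{SW,ESM}, extended to control and data. Its target $\KC$ consists of the following terms of $\Lambda$:
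\[
S::=KV\mid VWK\mid\cs V{p_i.S_i}\qquad K::=a\mid\lb x.S\qquad V::=x\mid\lb x.P\mid\dd(\vec V)\qquad P::=\lb a.S
\]
The rules are $(\lb x.\lb a.S)WK\to(\lb x.[K/a]S)W$, $(\lb x.S)V\to[V/x]S$, $\match$, and $\lb x.Kx\to K$ for $x$ not free in $K$. The \emph{negative translation} $(\cdot)^-:\KV\to\KC$ is given by
\[
\begin{array}{c}
(\mu a.S)^-=\lb a.S^-\qquad(x.S)^-=\lb x.S^-\qquad\cut V\kappa^-=\kappa^-V^-\\[2pt]
\cut V{W\cdot\kappa}^-=V^-W^-\kappa^-\qquad\cut V{\{p_i.S_i\}}^-=\cs{V^-}{p_i.S_i^-}
\end{array}
\]
and commutes with the remaining constructs. For types, fix a new atom $R$ and put $\neg A=A\imp R$. Let $(A\imp B)^\sim=A^\sim\imp\neg\neg B^\sim$, and let $(\cdot)^\sim$ fix atoms and commute with sums of products. Values, continuations, terms and commands of $\KC$ are typed by the usual rules, with types of the forms $A^\sim$, $\neg A^\sim$, $\neg\neg A^\sim$ and $R$, respectively.

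\begin{thm}[Decomposition]\label{thm:dec}\quad
\begin{enumerate}
\item The negative translation is an isomorphism $\KV\cong\KC$: a bijection that preserves and reflects one-step reduction and typing.
\item $(V^\circ)^-=V^\dagger$, $(E;\kappa)^-=(E:\kappa^-)$ and $(M^\bullet)^-=\overline M$.
\end{enumerate}
\end{thm}

\section{Back to direct style}\label{sec:bds}

\textbf{The inverse translation.} Every term of the kernel starts with $\mu$. The inverse must not keep all these binders, because a term of $\lbc$ never reduces to a term containing $\mu$. We keep just those that $\eta_\mu$ cannot remove, by putting
\[
\hm a.J=J\backslash a\ \text{ if $J$ is $a$-plain},\qquad\hm a.J=\mu a.J\ \text{ otherwise}.
\]
The map $(\cdot)^\natural$ sends terms to terms, values to values, commands to jumps, and continuations to jump contexts:
\[
\begin{array}{rcl@{\qquad}rcl}
(\mu a.S)^\natural&=&\hm a.S^\natural&a^\natural&=&[a]\Box\\
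x^\natural&=&x&(x.S)^\natural&=&\lt x\Box{S^\natural}\\
(\lb x.P)^\natural&=&\lb x.P^\natural&\cut V\kappa^\natural&=&\kappa^\natural[V^\natural]\\
\dd(\vec V)^\natural&=&\dd(\vec V^\natural)&\cut V{W\cdot\kappa}^\natural&=&\kappa^\natural[V^\natural W^\natural]\\
&&&\cut V{\{p_i.S_i\}}^\natural&=&\cs{V^\natural}{p_i.S_i^\natural}
\end{array}
\]
Whether a binder is kept can change during reduction, since a step may erase the occurrences of $a$ that were not returns. The key point is that $\hm a$ is nevertheless a monotone operation (Lemma \ref{lem:hmono}).

\begin{thm}[Reflection in $\lmc$ of $\KV$]\label{thm:refl}
The maps $(\cdot)^\bullet$ and $(\cdot)^\natural$ preserve types and form a reflection:
\begin{enumerate}
\item If $M\to N$ in $\lmc$, then $M^\bullet\redd N^\bullet$.
\item If $P\to P'$ in $\KV$, then $P^\natural\redd P'^\natural$.
\item $M\redd(M^\bullet)^\natural$.
\item $(P^\natural)^\bullet=P$.
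\end{enumerate}
The same holds if one adds $\lb x.Vx\to V$ to $\lmc$ and $\lb x.\mu a.\cut V{x\cdot a}\to V$ to $\KV$, for $x,a$ not free in $V$.
\end{thm}

By Theorem \ref{thm:dec}, the classical CPS-translation is therefore a reflection onto a sequent calculus, followed by an isomorphism that introduces the double negations. The two optional $\eta$-rules are not used in the rest of the paper.

\section{The sub-kernels}\label{sec:sub}

\textbf{Two fragments of the kernel.} The system $\VFS^\mu$ consists of the objects with no formal context of the form $W\cdot a$. Its rules are $B_v$, $\sigma_v$ and $\match$. The map $\ex:\KV\to\VFS^\mu$ replaces each continuation $a$ by $x.\cut xa$.

The system $\CNF^\mu$ consists of the objects of $\VFS^\mu$ without $\sigma_v$-redexes. Its commands are $\cut Va$, $\cut V{W\cdot x.S}$ and $\cut V{\{p_i.S_i\}}$, that is, returns, generalized applications and case-expressions. It is closed under $[V/x]$. For $\kappa=x.T$ in $\CNF^\mu$, the operation $Y\{\kappa/a\}$ commutes with all constructs, except that
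\[
\cut Va\{\kappa/a\}=[V\{\kappa/a\}/x]T.
\]
The rules of $\CNF^\mu$ are $\match$ and
\[
(\beta_v)\qquad\cut{\lb x.\mu a.S}{W\cdot\kappa}\to([W/x]S)\{\kappa/a\}.
\]
Let $\nf:\VFS^\mu\to\CNF^\mu$ compute $\sigma_v$-normal forms (see Appendix \ref{sec:psub}), and put $\qq=\nf\circ\ex$. The map $\rr:\CNF^\mu\to\KV$ replaces each $W\cdot x.\cut xa$ by $W\cdot a$. These maps consist of $\eta_k$-expansions and reductions, and preserve types. We write $\CPS^\mu$ and $\cps^\mu$ for the isomorphic images of $\VFS^\mu$ and $\CNF^\mu$ under the negative translation.

Call an object \emph{pure} if it has no constructors and no case contexts, and can be written with a single covariable $k$. A pure command has exactly one free occurrence of $k$. Read $\mu k.S$ as $S$, $\cut Vk$ as $\uparrow\!V$, and $W\cdot x.S$ as $(W,x.S)$. Then the pure part of $\VFS^\mu$ is $\VFS$, rule for rule. The pure part of $\CNF^\mu$ is the system $\CNF$ of \cite{ESM,ES20}, where $\{x.T/k\}$ is called left substitution. On $\lbc$, the map $M\mapsto\ex(M^\bullet)$ is the VFS-translation of \cite{ESM}, whose clauses are those of Table \ref{tab:trans} with $x.\!\uparrow\!x$ in place of the covariable.

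\begin{thm}[The sub-kernels]\label{thm:sub}\quad
\begin{enumerate}
\item $(\qq,\rr)$ is a reflection in $\KV$ of $\CNF^\mu$. Hence $M\mapsto\qq(M^\bullet)$ and $Y\mapsto(\rr Y)^\natural$ form a reflection in $\lmc$ of $\CNF^\mu$.
\item $M\mapsto\ex(M^\bullet)$ and $Y\mapsto(\rr\nf Y)^\natural$ form a pre-Galois connection from $\lmc$ to $\VFS^\mu$, and an equational correspondence.
\end{enumerate}
\end{thm}

\textbf{Ordinary $\beta$-reduction.} The first rule of $\KC$ is not a $\beta$-reduction of $\Lambda$, so one may suspect that the targets were tailored to the source. For $\cps^\mu$ this is not so.

\begin{thm}[Completeness and confluence]\label{thm:beta}\quad
\begin{enumerate}
\item For terms $Y,Y'$ of $\CNF^\mu$: $Y\redd Y'$ iff $Y^-\redd Y'^-$ in $\Lambda$. Hence $\qq(M^\bullet)^-\redd Y^-$ in $\Lambda$ iff $M\redd(\rr Y)^\natural$ in $\lmc$.
\item The terms of $\lmc$, $\KV$, $\VFS^\mu$ and $\CNF^\mu$ are confluent.
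\item $M\conv N$ in $\lmc$ iff $\ex(M^\bullet)^-\conv\ex(N^\bullet)^-$ in $\Lambda$.
\end{enumerate}
\end{thm}

\textbf{The obstruction.} Let $\Delta=\lb x.xx$ and $\Omega=\Delta\Delta$. In the source, $\Omega$ has just two reducts, itself and $\lt x\Delta{xx}$. In $\VFS$, the translation of $\Delta$ is $D=\lb x.\mu a.\cut x{x\cdot z.\cut za}$, and the continuation grows at each iteration:
\begin{equation}\label{eq:grow}
\cut D{D\cdot\kappa}\to_{B_v}\cut D{x.\cut x{x\cdot z.\cut z\kappa}}\to_{\sigma_v}\cut D{D\cdot z.\cut z\kappa}.
\end{equation}
A reflection would have to embed all these reducts among the two reducts of $\Omega$. The next theorem shows that no other translation of $\Omega$ avoids the problem.

\begin{thm}[No reflection onto the value-filling style]\label{thm:no}\quad
\begin{enumerate}
\item If $(f,g)$ is any reflection in $\lbc$ of $\VFS$, then $f(\Omega)$ has a normal form.
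\item There is no reflection $(f,g)$ in $\lmc$ of $\VFS^\mu$, nor in $\lbc$ of $\VFS$, with $f(\Omega)\conv\ex(\Omega^\bullet)$.
\item For the VFS-translation $f$ of \cite{ESM}, there is no $g$ such that $(f,g)$ is a Galois connection, even if only simply typed terms are considered.
\end{enumerate}
\end{thm}

This classifies the targets of \cite{ESM}. There, $\VFS$ is shown to be isomorphic to $\mathit{VES}$ and $\CPS$, and $\CNF$ to $\mathit{CES}$ and $\cps$, by bijections that preserve and reflect reduction steps \cite[Theorems 3--5]{ESM}. The systems $\mathit{VES}$ and $\mathit{CES}$ are the two direct-style sub-kernels of $\lbc$.

\begin{cor}\label{cor:pure}
The pure part of $\KV$, and each of $\mathit{CES}$, $\CNF$ and $\cps$, is the target of a reflection in $\lbc$. None of $\mathit{VES}$, $\VFS$ and $\CPS$ is the target of a reflection in $\lbc$ that sends $\Omega$ to a term without normal form.
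\end{cor}

\section{Conclusions}\label{sec:conc}

\textbf{Contributions.} The simulation, decomposition and isomorphism theorems of \cite{ESM} now hold for full classical propositional logic. For two of the three targets, the simulation is a reflection. For the third, no reflection preserves divergence, already in the original setting. In \cite{ESM}, the sequent calculus $\VFS$ and the generalized applications of $\CNF$ appear as two parallel options. Corollary \ref{cor:pure} separates them, and Theorem \ref{thm:refl} shows that the sequent calculus lacks only the covariable as a formal context.

\textbf{Related work.} Our proof of Theorem \ref{thm:refl} follows the plan of Sabry and Wadler \cite{SW}, whose reflection is essentially its pure case. For abortive control, Sabry and Felleisen \cite{SF} obtain an equational correspondence. Reflections for delimited control are due to Biernacki, Pyzik and Sieczkowski \cite{BPS} and Pyzik \cite{Pyzik}; their sources and targets differ from ours. Call-by-name translations are studied in \cite{ESM24}.

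For his calculus modulo equations, Hasegawa \cite{H1,H2} proves confluence, a completeness theorem that takes reduction into account, and characterizations of termination. He includes the $\eta$-rule for functions, but not sums or products. His three equations become, here, two instances of $\assoc$ and the let-instance of $\mu_3$, and orienting them is what calls for the long form of $\eta_\mu$. A rule moving $\mu$ out of a let-expression also occurs in \cite{HZ}. Confluence of another call-by-value $\lb\mu$-calculus with $\wedge$ and $\vee$ is proved in \cite{NS}.

Wadler \cite{Wadler} relates the $\lb\mu$-calculus and a classical sequent calculus by an equational correspondence. Kimura \cite{Kimura} refines this to translations that preserve reduction and are inverse up to reduction. That focused sequent calculus is a notation for CPS is known \cite{CH,CM}, and Theorem \ref{thm:dec} is the routine part of this paper. Introducing control operators only where needed, when going back to direct style, is an idea of \cite{DanvyLawall}; see also \cite{MSBO}. That $\eta$-expanded continuations spoil tail calls is observed in \cite{DF}; Theorem \ref{thm:no} turns this into an impossibility result. The method behind Theorem \ref{thm:sn} is Gandy's \cite{Gandy}.

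\textbf{Future work.} Theorem \ref{thm:no} does not exclude a reflection onto $\VFS$ that sends $\Omega$ to a normalizing term, nor a mere Galois connection with a different translation. We treated the $\eta$-rule for functions only in Theorem \ref{thm:refl}, and the $\eta$-rules for data not at all. Finally, our translation copies a continuation into all the places that use it, so its output can be exponentially large. We do not know a reflection of $\lmc$ with output of linear size onto a CPS target with shared continuations.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Section \ref{sec:source}}

We show that $\name$ and $\assoc$ terminate by themselves. Then we define a weight that these two rules do not increase and that all other rules decrease.

\begin{lem}\label{lem:admin}
There is no infinite sequence of $\name$- and $\assoc$-steps.
\end{lem}
\begin{proof}
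Define a positive integer $|E|$, with one clause per shape:
\[
\begin{array}{c}
|x|=1\qquad|\lb x.M|=|M|\qquad|\dd(\vec V)|=1+\sum|V_i|\qquad|VW|=|V|+|W|\\[2pt]
|\mu a.J|=|J|\qquad|[a]M|=2|M|\qquad|\lt xME|=|M|(|E|+1)\\[2pt]
|\cs V{p_i.E_i}|=|V|+\sum|E_i|\qquad|\F[M]|=|M|(|\F[x]|+1)+1.
\end{array}
\]
A $\name$-step at the root subtracts $1$. For $\assoc$, note that $|\CC[M]|=m|M|$ with $m\ge2$ depending only on $\CC$, and $|L\pl{E_i}|=\alpha+\beta\sum|E_i|$ with $\alpha,\beta\ge1$ depending only on $L$. So the step takes $m\alpha+m\beta\sum|N_i|$ to $\alpha+m\beta\sum|N_i|$. Neither rule turns a non-value into a value, and all clauses are strictly increasing in their arguments. By induction on size, steps below the root decrease $|E|$ too.
\end{proof}

For the rest of this subsection, expressions are annotated with their types. Each type $A$ is assigned a poset $\mathcal V_A$, an element $0\in\mathcal V_A$, and a monotone map $\nu:\mathcal V_A\to\mathbb N$. We write $\mathcal K_A$ for the monotone maps $\mathcal V_A\to\mathbb N$. Maps are ordered pointwise.
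\begin{itemize}
\item $\mathcal V_X=\{0\}$, and $\nu(0)=0$.
\item $\mathcal V_{A\imp B}$ consists of the monotone maps $\mathcal V_A\times\mathcal K_B\to\mathbb N$. Its $0$ is the zero map, and $\nu(f)=f(0,0)$.
\item For a sum of products, $\mathcal V$ is the disjoint union of $\{0\}$ and the products $\prod_j\mathcal V_{A_{\dd,j}}$, whose elements we write $\dd(\vec v)$. Different summands are incomparable. We put $\nu(0)=0$ and $\nu(\dd(\vec v))=\sum\nu(v_j)$.
\end{itemize}

An environment $\rho$ maps each $x:A$ into $\mathcal V_A$ and each $a:\mathsf{co}\,A$ into $\mathcal K_A$. We leave $\rho$ implicit and display only its updates, as subscripts. We define $\sem V\in\mathcal V_A$ for $V:A$, and $w(M,h)\in\mathbb N$ for $M:A$ and $h\in\mathcal K_A$. For a jump, $w(J,h)$ does not depend on $h$ and is also written $w(J)$. With $\delta(h)=2h(0)+1$, the clauses are
\[
\sem x=\rho(x)\qquad\sem{\lb x.M}(v,h)=w(M,h)_{x:=v}\qquad\sem{\dd(\vec V)}=\dd(\sem{\vec V})
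\]
\[
\begin{array}{rcl}
w(V,h)&=&h(\sem V)+\nu\sem V+\delta(h)\\
w(VW,h)&=&w(W,\ v\mapsto\sem V(v,h)+1)+\nu\sem V+\delta(h)\\
w(\mu a.J,h)&=&w(J)_{a:=h}+\delta(h)\\
w([a]M)&=&w(M,\rho(a))\\
w(\lt xME,h)&=&w(M,\ v\mapsto w(E,h)_{x:=v}+1)\\
w(\cs V{\dd_i(\vec x_i).E_i},h)&=&s+2\sum_iw(E_i,h)_{\vec x_i:=\vec0}+\nu\sem V+1\\
w(\F[M],h)&=&w(\lt xM{\F[x]},h)\qquad(M\text{ not a value}).
\end{array}
\]
Here $s=w(E_j,h)_{\vec x_j:=\vec v}$ if $\sem V=\dd_j(\vec v)$, and $s=0$ if $\sem V=0$. The last clause is unfolded by the clause for let-expressions, so the recursion is on size. By the same induction, everything is monotone in $\rho$ and $h$, and hence well defined.

Let $\sem\CC_h$ be $\rho(a)$ if $\CC=[a]\Box$, and $v\mapsto w(E,h)_{x:=v}+1$ if $\CC=\lt x\Box E$. Then $w(\CC[M],h)=w(M,\sem\CC_h)$. For a jump context we omit $h$.

\begin{lem}\label{lem:w}\quad
\begin{enumerate}
\item For terms $M$ and $m\in\mathbb N$: $w(M,h)\ge h(0)$ and $w(M,h+m)\ge w(M,h)+2m$.
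\item $w(L\pl{E_i},h)=\Phi_L(t_1,\dots,t_n)$, where $t_i(\vec v)=w(E_i,h)_{\vec x_i:=\vec v}$ and $\Phi_L$ depends only on $L$ and $\rho$. The map $\Phi_L$ is monotone, and adding $m$ to one $t_j$ increases it by at least $2m$.
\item $w([V/x]E,h)=w(E,h)_{x:=\sem V}$ and $w([\CC/a]E,h)=w(E,h)_{a:=\sem\CC}$, and likewise for the denotations of values.
\end{enumerate}
\end{lem}
\begin{proof}
Item 1 is by induction on size. For $V$, $VW$ and $\mu a.J$, use the summand $\delta(h)$ and monotonicity. For a let-expression and for $\F[M]$, apply the induction hypothesis to the body and then to $M$. For a case-expression, apply it to one summand of $\sum_i$, which exists since $n\ge1$ for terms.

Item 2 is read off the clauses, using item 1 for a let-prefix, the factor $2$ for a case-prefix on a value, and both for a case-prefix on a non-value.

Item 3 is by induction on size, since substitution preserves shapes except at $[a]M$. There we use $w(\CC[M'])=w(M',\sem\CC)$.
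\end{proof}

\begin{lem}\label{lem:dec}
If $E\to E'$, then $w(E,h)\ge w(E',h)$ for all $\rho$ and $h$. If $V\to V'$, then $\sem V\ge\sem{V'}$. Unless the step is by $\name$ or $\assoc$, we have $w(E,h)>w(E',h)$ and $\nu\sem V>\nu\sem{V'}$.
\end{lem}
\begin{proof}
By induction on size. Items refer to Lemma \ref{lem:w}. We begin with the steps at the root.

Cases $\ltv$ and $\match$. By item 3, the weight of the redex is at least that of the contractum plus $1$.

Case $B$. For a value $W$, the clauses give $w((\lb x.M)W,h)\ge w(\lt xWM,h)+\delta(h)$. Hence $w((\lb x.M)y,h)_{y:=v}>w(M,h)_{x:=v}$ for fresh $y$ and all $v$. With item 1, this settles the case of a non-value argument.

Case $\etalt$. In the redex, $M$ is weighed at a function that is at least $h+1$, or at least $\rho(a)+1$ for the second rule. Apply item 1.

Cases $\name$ and $\assoc$. The weights are equal, by definition and by item 2, respectively.

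Case $\mu_1$. By item 3, the weight drops by $\delta(\sem\CC)$.

Case $\mu_2$. Let $h'(v)=w(N,h)_{x:=v}+1$. The redex weighs $w(J)_{a:=h'}+\delta(h')$. By item 3, the contractum weighs $w(J)_{a:=h'}+\delta(h)$. By item 1, $h'(0)>h(0)$.

Case $\mu_3$. The contractum weighs $\Phi_L(\vec t)+\delta(h)$, where the $t_i$ are computed with $a:=h$. The redex weighs $\Phi_L(t_1,\dots,t_j+\delta(h),\dots,t_n)\ge\Phi_L(\vec t)+2\delta(h)$.

Case $\eta_\mu$. For $a$-plain $J$ we have $w(J)_{a:=h}=w(J\backslash a,h)$, by induction on $J$ and item 2. So the weight drops by $\delta(h)$.

Now consider steps below the root. For values, use the induction hypothesis, with $\nu\sem{\lb x.M}=w(M,0)_{x:=0}$ and the additivity of $\nu$ on constructors. Wherever a clause for $w$ uses $\sem V$, it is monotone in $\sem V$ and has the summand $\nu\sem V$; this settles steps inside such $V$. Steps in a body of a prefix, or in the frame of $\F[M]$, are settled by the induction hypothesis and item 2.

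All other steps follow directly from the induction hypothesis, except $\F[M]\to\F[V]$ with $M$ a non-value and $V$ a value. There, the induction hypothesis and the case $\ltv$ give
$w(\F[M],h)\ge w(\lt xV{\F[x]},h)>w(\F[V],h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sn}]
Take $\rho$ and $h$ to be zero. By Lemma \ref{lem:dec}, an infinite reduction sequence would eventually use only $\name$ and $\assoc$. This contradicts Lemma \ref{lem:admin}.
\end{proof}

\subsection{Proofs of Section \ref{sec:vfs}}

Put $([a]\Box)^\kappa=a$ and $(\lt x\Box E)^\kappa=x.(E;\kappa)$. For a jump context this does not depend on $\kappa$, and is written $\CC^\bullet$. Let $L^\bullet\pl{S_i}$ be
\[
(M;x.S_1),\qquad\cut{V^\circ}{\{p_i.S_i\}},\qquad\text{or}\qquad(M;y.\cut y{\{p_i.S_i\}}),
\]
according as $L$ is $\lt xM\Box$, a case-prefix on a value $V$, or a case-prefix on a non-value $M$. By definition,
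\begin{equation}\label{eq:ctx}
(\CC[M];\kappa)=(M;\CC^\kappa)\qquad\text{and}\qquad(L\pl{E_i};\kappa)=L^\bullet\pl{(E_i;\kappa)}.
\end{equation}

\begin{lem}\label{lem:subst}\quad
\begin{enumerate}
\item $[V^\circ/x](E;\kappa)=([V/x]E;[V^\circ/x]\kappa)$ and $[V^\circ/x]W^\circ=([V/x]W)^\circ$.
\item For a jump context $\CC$: $[\CC^\bullet/a](E;\kappa)=([\CC/a]E;[\CC^\bullet/a]\kappa)$ and $[\CC^\bullet/a]W^\circ=([\CC/a]W)^\circ$.
\item If $a$ is not free in $E$, then $[\kappa'/a](E;\kappa)=(E;[\kappa'/a]\kappa)$.
\item If $\kappa\redd\kappa'$, then $(E;\kappa)\redd(E;\kappa')$.
\item If $J$ is $a$-plain, then $(\mu a.J;\kappa)=(J\backslash a;\kappa)$.
\end{enumerate}
\end{lem}
\begin{proof}
The translation creates no free variables or covariables. Items 1--3 are by induction on size, pushing the substitution $\theta$ through the clause for the shape of $E$. For $E=\mu b.J$ we use $\theta[\kappa/b]S=[\theta\kappa/b]\theta S$. The only change of shape is in item 2, for $E=[a]M$. There, the induction hypothesis and (\ref{eq:ctx}) give
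\[
[\CC^\bullet/a](M;a)=([\CC/a]M;\CC^\bullet)=(\CC[[\CC/a]M])^\bullet.
\]
By item 3, $(E;\kappa)=[\kappa/a](E;a)$ for fresh $a$, which gives item 4. For item 5, induction on $J$ with (\ref{eq:ctx}) shows $J^\bullet=(J\backslash a;a)$; then apply item 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sim}]
We prove, by induction on size, that $E\to E'$ implies $(E;\kappa)\redd(E';\kappa)$ for all $\kappa$, and that $V\to V'$ implies $V^\circ\redd V'^\circ$. Items refer to Lemma \ref{lem:subst}. We begin with the steps at the root.

Case $B$. For a value $W$, item 3 gives
\[
((\lb x.M)W;\kappa)=\cut{\lb x.\mu a.(M;a)}{W^\circ\cdot\kappa}\to_{B_v}\cut{W^\circ}{x.(M;\kappa)}=(\lt xWM;\kappa).
\]
For a non-value $N$, this and item 4 give
\[
((\lb x.M)N;\kappa)=(N;y.((\lb x.M)y;\kappa))\redd(N;y.\cut y{x.(M;\kappa)})\redd(N;x.(M;\kappa)).
\]

Cases $\ltv$ and $\match$. Use one step of $\sigma_v$ or $\match$, and item 1.

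Case $\etalt$. We have $(M;x.\cut x\kappa)\redd(M;\kappa)$ by $\eta_k$ and item 4. For the second rule, take $\kappa=a$.

Case $\name$. The two sides are equal by definition.

Case $\assoc$. By (\ref{eq:ctx}), both sides are $L^\bullet\pl{(N_i;\CC^\kappa)}$.

Case $\mu_1$. By (\ref{eq:ctx}) and item 2, both sides are $[\CC^\bullet/a]J^\bullet$.

Case $\mu_2$. The redex gives $[x.(N;\kappa)/a]J^\bullet$. By item 2, the contractum gives $[\kappa/b][x.(N;b)/a]J^\bullet$. These are equal by item 3, since $b$ is fresh.

Case $\mu_3$. By (\ref{eq:ctx}) and item 3, both sides are $L^\bullet\pl{(N_1;\kappa),\dots,[\kappa/a]J^\bullet,\dots,(N_n;\kappa)}$.

Case $\eta_\mu$. This is item 5.

A step below the root preserves the shape, with one exception. When the shape is preserved, the claim follows from the induction hypothesis, item 4, and the stability of reduction under $[\kappa/a]$. The exception is $\F[M]\to\F[V]$, with $M$ a non-value and $V$ a value. There, the induction hypothesis and item 1 give
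\[
(\F[M];\kappa)=(M;x.(\F[x];\kappa))\redd\cut{V^\circ}{x.(\F[x];\kappa)}\to_{\sigma_v}(\F[V];\kappa).
\]
This proves the first claim of the theorem. The five rules in its second claim give equalities at the root and never turn a non-value into a value, so the same induction gives equalities throughout. For the third claim, induction on size shows that $\Gamma\vdash V:A$ implies $\Gamma\vdash V^\circ:A$, that $\Gamma\vdash J:\#$ implies $\Gamma\vdash J^\bullet:\#$, and that $\Gamma\vdash M:A$ with $\Gamma|A\vdash\kappa$ implies $\Gamma\vdash(M;\kappa):\#$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
The negative translation matches the three forms of command, the two forms of continuation, the three forms of value and the one form of term of the two grammars. So it is a bijection, and it commutes with both substitutions. It takes each of the four reduction rules of the kernel to the corresponding rule of $\KC$. It does the same with the typing rules, once each cut is combined with the rule for its formal context, and $A\mapsto A^\sim$ is injective. This proves item 1. Item 2 follows by induction on size, since $(\cdot)^-$ takes the left equation in each row of Table \ref{tab:trans} to the right one.
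\end{proof}

\subsection{Proofs of Section \ref{sec:bds}}

\begin{lem}\label{lem:hat}\quad
\begin{enumerate}
\item $\mu a.J\redd\hm a.J$ and $(\hm a.J;\kappa)=(\mu a.J;\kappa)$.
\item $\CC[\hm a.J]\redd[\CC/a]J$ for every jump context $\CC$. In particular, $[a](J\backslash a)\redd J$ for $a$-plain $J$.
\item Let $\theta$ be $[V/x]$ or $[\CC/b]$, with $b\ne a$ and $a$ not free in $V$ or $\CC$. Then $\theta(\hm a.J)=\hm a.\theta J$.
\end{enumerate}
\end{lem}
\begin{proof}
Item 1 follows from $\eta_\mu$ and Lemma \ref{lem:subst}(5).

Item 2 is rule $\mu_1$ if $J$ is not $a$-plain. Otherwise use induction on $J$. For $J=[a]M$, both sides are $\CC[M]$. For $J=L\pl{J_i}$, we have $\CC[L\pl{J_i\backslash a}]\to_{\assoc}L\pl{\CC[J_i\backslash a]}\redd L\pl{[\CC/a]J_i}=[\CC/a]J$.

For item 3, note that $\theta$ neither creates nor erases free occurrences of $a$. We show by induction on $J$ that $\theta J$ is $a$-plain iff $J$ is, and that in this case $(\theta J)\backslash a=\theta(J\backslash a)$. This is clear for $[a]M$, and follows from the induction hypothesis for $L\pl{J_i}$. The remaining case is $J=[b']M$ with $b'\ne a$, which is not $a$-plain. Then $\theta J$ is either $[b'']\theta M$ with $b''\ne a$, or $\lt y{\theta M}{J'}$ with $a$ not free in $J'$. Neither is $a$-plain, because $a$ is free in every $a$-plain jump.
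\end{proof}

\begin{lem}\label{lem:hmono}
If $J\to J'$, then $\hm a.J\redd\hm a.J'$.
\end{lem}
\begin{proof}
If $J$ is not $a$-plain, then $\hm a.J=\mu a.J\to\mu a.J'\redd\hm a.J'$. For $a$-plain $J$, we show by induction on $J$ that one of the following holds; each implies the lemma.
\begin{center}
(I) $J'$ is $a$-plain and $J\backslash a\redd J'\backslash a$.\qquad\qquad(II) $J\backslash a\redd\mu a.J'$.
\end{center}

Case $J=[a]M$, with $a$ not free in $M$. A step in $M$ gives (I). An $\assoc$-step at the root gives (I), with $J'\backslash a=M$. A $\mu_1$-step at the root has $M=\mu b.J_0$, and $J'$ is $J_0$ with $b$ renamed to $a$. So $M=\mu a.J'$, which is (II).

Case $J=L\pl{J_i}$, with a step inside $L$. This gives (I).

Case $J=L\pl{J_i}$, with a step $J_j\to J_j'$. If (I) holds for this step, it holds for $J$. If (II) holds for it, then by Lemma \ref{lem:hat}(2)
\[
\begin{array}{rcl}
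J\backslash a&\redd&L\pl{J_1\backslash a,\dots,\mu a.J_j',\dots,J_n\backslash a}\\
&\to_{\mu_3}&\mu a.L\pl{[a](J_1\backslash a),\dots,J_j',\dots,[a](J_n\backslash a)}\ \redd\ \mu a.J'.
\end{array}
\]

Case $J=L\pl{J_i}$, with a step at the root by $\ltv$, $\match$, $\etalt$, $\name$ or $\assoc$. Then $J'$ is $a$-plain, and the same rule takes $J\backslash a$ to $J'\backslash a$. For the first two rules this uses Lemma \ref{lem:hat}(3). For $\assoc$ it uses that the inner prefix, being part of a term, has at least one hole. So (I) holds.

The last case is a $\mu_1$-step from $J=\lt y{\mu b.J_0}{J_1}$ to $J'=[(\lt y\Box{J_1})/b]J_0$. Since $a$ is not free in $J\backslash a$, it can serve as the new covariable of $\mu_2$. By Lemma \ref{lem:hat}(2),
\[
J\backslash a=\lt y{\mu b.J_0}{J_1\backslash a}\ \to_{\mu_2}\ \mu a.[(\lt y\Box{[a](J_1\backslash a)})/b]J_0\ \redd\ \mu a.J'.
\]
So (II) holds.
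\end{proof}

\begin{lem}\label{lem:natsub}
For every term, value, command or continuation $X$ of $\KV$, we have $([V/x]X)^\natural=[V^\natural/x]X^\natural$ and $([\kappa/a]X)^\natural=[\kappa^\natural/a]X^\natural$.
\end{lem}
\begin{proof}
By induction on $X$. For $X=\mu b.S$, use Lemma \ref{lem:hat}(3). For $X=a$, the second equation says that structural substitution replaces $[a]\Box$ by $\kappa^\natural$. All other constructs commute with the substitutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:refl}]
Item 1 and type preservation by $(\cdot)^\bullet$ are in Theorem \ref{thm:sim}. Type preservation by $(\cdot)^\natural$ is by induction, since $\hm a.J$ is a reduct of $\mu a.J$.

\emph{Item 2.} We show by induction on $X$ that $X\to X'$ implies $X^\natural\redd X'^\natural$. For continuations, this means $\kappa^\natural[M]\redd\kappa'^\natural[M]$ for all $M$. Steps below the root follow from the induction hypothesis, using Lemma \ref{lem:hmono} under $\mu a$. At the root, $\sigma_v$ and $\match$ become $\ltv$ and $\match$, by Lemma \ref{lem:natsub}. For $\eta_k$, we have $\lt xM{\kappa^\natural[x]}\to\kappa^\natural[M]$, by $\etalt$ if $\kappa$ is a covariable, and by $\ltv$ in the body otherwise. For $B_v$:
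\[
\begin{array}{rcll}
\cut{\lb x.\mu a.S}{W\cdot\kappa}^\natural&=&\kappa^\natural[(\lb x.\hm a.S^\natural)W^\natural]\\
&\to_B&\kappa^\natural[\lt x{W^\natural}{\hm a.S^\natural}]\\
&\to_{\assoc}&\lt x{W^\natural}{\kappa^\natural[\hm a.S^\natural]}\\
&\redd&\lt x{W^\natural}{[\kappa^\natural/a]S^\natural}&\text{(by Lemma \ref{lem:hat}(2))}\\
&=&\cut W{x.[\kappa/a]S}^\natural&\text{(by Lemma \ref{lem:natsub}).}
\end{array}
\]

\emph{Item 3.} Write $\kappa@E$ for $\kappa^\natural[E]$ if $E$ is a term, and for $E$ if it is a jump. Then $\kappa@L\pl{E_i}\redd L\pl{\kappa@E_i}$, by at most one $\assoc$-step. We prove by induction on size that
\[
V\redd(V^\circ)^\natural\qquad\text{and}\qquad\kappa@E\redd(E;\kappa)^\natural\ \text{ for all }\kappa.
\]
The second claim for a term $M$ gives item 3 for $M$, since by Lemma \ref{lem:hmono}
\[
M=\hm a.[a]M\redd\hm a.(M;a)^\natural=(M^\bullet)^\natural\qquad(a\text{ fresh}).
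\]
This in turn gives the first claim for $\lb x.M$; the other values are immediate. The second claim, for the shapes $V$ and $VW$, follows from the first. For $[a]M$, it is the induction hypothesis for $M$ and $a$. For $\mu a.J$, Lemma \ref{lem:natsub} gives
\[
\kappa^\natural[\mu a.J]\redd\kappa^\natural[\mu a.(J^\bullet)^\natural]\to_{\mu_1}[\kappa^\natural/a](J^\bullet)^\natural=([\kappa/a]J^\bullet)^\natural.
\]
For a let-expression, two uses of the induction hypothesis give
\[
\kappa@(\lt xME)\redd\lt xM{(E;\kappa)^\natural}=(x.(E;\kappa))@M\redd(M;x.(E;\kappa))^\natural.
\]
For $\F[M]$, do a $\name$-step and continue in the same way, with $E=\F[x]$. For a case-expression on a value, move $\kappa$ into the branches and apply the induction hypothesis to the value and to each branch.

\emph{Item 4.} We prove $(V^\natural)^\circ=V$, $(\kappa^\natural)^\bullet=\kappa$, $(S^\natural)^\bullet=S$ and $(P^\natural)^\bullet=P$ by simultaneous induction. Values and continuations are immediate. For commands, (\ref{eq:ctx}) gives $(\kappa^\natural[M])^\bullet=(M;\kappa)$, where $M$ is $V^\natural$ or $V^\natural W^\natural$; case contexts are direct. For terms, Lemma \ref{lem:hat}(1) gives
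$(\hm a.S^\natural)^\bullet=\mu b.(\mu a.S^\natural;b)=\mu b.[b/a]S=\mu a.S$.

\emph{The optional rules.} We have $(\lb x.Vx)^\circ=\lb x.\mu a.\cut{V^\circ}{x\cdot a}$ and $(\lb x.\mu a.\cut V{x\cdot a})^\natural=\lb x.V^\natural x$. This supplies the one new root case in each of items 1 and 2. Reducts of values are still values, kernel reduction is still stable under substitution, and no new rule applies at the root of a jump. So the rest of the proof is unchanged.
\end{proof}

\subsection{Proofs of Section \ref{sec:sub}}\label{sec:psub}

To cover $\beta$-reduction in $\Lambda$, we extend $\VFS^\mu$ to a system $\VFS^+$. It has a new form of command $\gcut P\kappa$, with $\kappa$ of the form $x.T$ and with $\gcut P\kappa^-=P^-\kappa^-$, and two new rules:
\[
(\beta_1)\quad\cut{\lb x.P}{W\cdot\kappa}\to\gcut{[W/x]P}\kappa\qquad\qquad(\beta_2)\quad\gcut{\mu a.S}\kappa\to[\kappa/a]S.
\]
Let $\mathcal A=\sigma_v\cup\beta_2$. These two rules are orthogonal, hence confluent, and the $\mathcal A$-normal objects of $\VFS^+$ are those of $\CNF^\mu$. Therefore:
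\begin{center}
$(*)$\qquad two $\mathcal A$-convertible objects of $\CNF^\mu$ are equal.
\end{center}
Define $\nf:\VFS^+\to\CNF^\mu$ by structural recursion. It commutes with all constructs, except that
\[
\nf\cut V{x.S}=[\nf V/x]\nf S\qquad\text{and}\qquad\nf\gcut{\mu a.S}\kappa=(\nf S)\{\nf\kappa/a\}.
\]
Induction on $Y$ gives $[\kappa/a]Y\redd_{\sigma_v}Y\{\kappa/a\}$. So $X\redd_{\mathcal A}\nf X$, with only $\sigma_v$-steps if $X$ is in $\VFS^\mu$. It also follows that a $\beta_v$-step is a $B_v$-step followed by $\sigma_v$-steps.

\begin{lem}\label{lem:n}
If $X\to X'$ in $\VFS^+$, then $\nf X\redd\nf X'$ in $\CNF^\mu$.
\end{lem}
\begin{proof}
First we check that, in $\CNF^\mu$, the operations $[V/x]Y$ and $Y\{\kappa/a\}$ are monotone in each argument.

For $V$, this is closure of reduction under contexts. For $Y$ in $[V/x]Y$, use induction on $Y$. A redex at the root is sent to a redex of the same rule. The contractum of the image and the image of the contractum are $\mathcal A$-convertible, hence equal by $(*)$.

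For $\kappa$, use induction on $Y$; the case $Y=\cut Va$ uses the two facts just proved. For $Y$ in $Y\{\kappa/a\}$, use induction on $Y$ again. A redex is not of the form $\cut Va$, so a redex at the root is sent to a redex of the same rule, and $(*)$ applies as before. A step inside $V$, in $\cut Va$, is handled by the induction hypothesis and the first fact.

Now use induction on $X$. An $\mathcal A$-step does not change $\nf X$, by $(*)$. For a step by $B_v$, $\beta_1$ or $\match$ at the root, $\nf X$ is a redex of $\beta_v$ or $\match$. Its contractum is $\mathcal A$-convertible to $X'$, and so equals $\nf X'$. Steps below the root follow from the induction hypothesis and the monotonicity of the two operations.
\end{proof}

\begin{lem}\label{lem:e}
If $X\to X'$ in $\KV$, then $\ex X\redd\ex X'$ in $\VFS^\mu$. For a step by $\sigma_v$ or $\eta_k$, we have $\ex X\redd_{\sigma_v}\ex X'$, and hence $\qq X=\qq X'$.
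\end{lem}
\begin{proof}
The map $\ex$ commutes with all constructs other than covariables, so it suffices to consider steps at the root. It commutes with value substitution, which settles $\sigma_v$ and $\match$. Since $\ex\kappa$ is always an abstraction, $x.\cut x{\ex\kappa}\to_{\sigma_v}\ex\kappa$, which settles $\eta_k$. Doing this step at each occurrence of $a$ gives $[\ex\kappa/a]\ex S\redd_{\sigma_v}\ex([\kappa/a]S)$, which settles $B_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
\emph{Item 1.} By Lemmas \ref{lem:n} and \ref{lem:e}, $\qq$ is monotone and is invariant under $\sigma_v\eta_k$-conversion.

Let $Y$ be in $\CNF^\mu$. Its covariables occur only in commands $\cut Va$, so $\ex Y\redd_{\sigma_v}Y$ and $\qq Y=Y$. Since $Y\redd_{\eta_k}\rr Y$, we get $\qq\rr Y=Y$.

Let $X$ be a term of $\KV$. Reduce it to $\sigma_v$-normal form, by the recursion that defines $\nf$, and then contract all formal contexts $W\cdot x.\cut xa$ by $\eta_k$. The result is $\rr Y$, where $Y\in\CNF^\mu$ is obtained by expanding every $W\cdot a$. By invariance, $\qq X=\qq\rr Y=Y$. Hence $X\redd\rr\qq X$.

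It remains to see that $\rr$ is monotone. Let $Y\to Y'$ in $\CNF^\mu$ contract a redex $S$, with $Y=G[S]$. The map $\rr$ does not disturb the head of a redex. So $\rr Y=G'[\rr S]$, where $G\redd_{\eta_k}G'$, and $\rr S$ is a redex of $B_v$ or $\match$ in the kernel. Let $T$ and $T'$ be the contracta, in the kernel, of $S$ and $\rr S$. Since $\eta_k$ is stable under substitution, $T\redd_{\eta_k}T'$. Also $G[T]\redd_{\sigma_v}Y'$. So $G'[T']$ is $\sigma_v\eta_k$-convertible to $Y'$, and $\qq(G'[T'])=Y'$. By the previous paragraph, $\rr Y\to G'[T']\redd\rr Y'$.

The second statement of item 1 follows by composition with Theorem \ref{thm:refl}.

\emph{Item 2.} Call the two maps $f$ and $g$. They are composites of monotone maps, and $M\redd(\rr\qq(M^\bullet))^\natural=g(f(M))$ by item 1. Moreover $f(g(Y))=\ex\rr\nf Y\redd\qq\rr\nf Y=\nf Y$, and $Y\redd\nf Y$. So $f(g(Y))\conv Y$.
\end{proof}

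\begin{proof}[Proof of Theorem \ref{thm:beta}]
The negative translation is injective on the terms of $\VFS^+$. Indeed, the only possible confusion is between the commands $(\lb x.S)V$ and $(\lb a.S)(\lb y.T)$. But a value that is an abstraction has an abstraction as its body, and a command $T$ is never an abstraction.

The redexes of $\Lambda$ in $X^-$ are the subterms of the forms $(\lb x.S)V$, $(\lb a.S)K$, $(\lb x.P)W$, and case-expressions on a matching constructor. Their contractions correspond to the steps of $X$ by $\sigma_v$, $\beta_2$, $\beta_1$ and $\match$, respectively. With Lemma \ref{lem:n}, this gives:
\begin{center}
$(**)$\qquad if $X^-\redd U$ in $\Lambda$, then $U=Z^-$ for a unique $Z\in\VFS^+$, and $\nf X\redd\nf Z$.
\end{center}

\emph{Item 1.} A $\beta_v$-step consists of $\beta_1$, $\beta_2$ and $\sigma_v$-steps, which proves one direction. The other is $(**)$, since $\nf$ is the identity on $\CNF^\mu$. The second statement follows from Theorem \ref{thm:sub}(1).

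\emph{Item 2.} Let $Y\redd Y_1$ and $Y\redd Y_2$ in $\CNF^\mu$. By item 1 and confluence of $\Lambda$, the terms $Y_1^-$ and $Y_2^-$ have a common reduct. By $(**)$ it is some $Z^-$, and $\nf Z$ is a common reduct of $Y_1$ and $Y_2$. The other three calculi have pre-Galois connections to $\CNF^\mu$: by Theorem \ref{thm:sub}(1) for $\lmc$ and $\KV$, and by $\nf$ and the inclusion for $\VFS^\mu$.

\emph{Item 3.} By Theorem \ref{thm:sub}(1), $M\conv N$ iff $\qq(M^\bullet)\conv\qq(N^\bullet)$. By item 1, $(**)$ and confluence of $\Lambda$, this holds iff $\qq(M^\bullet)^-\conv\qq(N^\bullet)^-$ in $\Lambda$. Finally, $\ex(M^\bullet)^-\redd\qq(M^\bullet)^-$ in $\Lambda$, and likewise for $N$.
\end{proof}

\begin{lem}\label{lem:cycle}
There is no reduction cycle of length $1$ or $2$ in $\VFS$.
\end{lem}
\begin{proof}
The \emph{spine} of a pure command consists of the command itself and, if it is $\cut V{x.S}$ or $\cut V{W\cdot x.S}$, the spine of $S$. Let $s$ count the $\sigma_v$-redexes on the spine. A $\sigma_v$-step on the spine lowers $s$ by $1$. A $B_v$-step on the spine,
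\[
\cut{\lb x.\mu k.S}{W\cdot y.T}\to\cut W{x.[y.T/k]S},
\]
raises $s$ by $s(S)+2$, because the only free $k$ of $S$ is at the end of its spine. Every other step takes place inside one of the values on the spine, and leaves $s$ unchanged.

Take a smallest command that lies on a cycle of length $1$ or $2$. The changes of $s$ along the cycle add up to $0$, and each is $-1$, $0$, or at least $2$. So they are all $0$, and all the steps are inside values. Then one of these values, $\lb x.\mu k.S'$, lies on a cycle of length $1$ or $2$. So does the smaller command $S'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Let $(f,g)$ be a reflection in $\lbc$ or in $\lmc$. If $f(\Omega)\redd Y$, then $\Omega\redd g(Y)$. Since $g$ is injective and $\Omega$ has two reducts, \emph{$f(\Omega)$ has at most two reducts}.

\emph{Item 1.} If neither of these is normal, there is a cycle of length $1$ or $2$. This contradicts Lemma \ref{lem:cycle}.

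\emph{Item 2.} We have $\ex(\Omega^\bullet)=Q$, where $Q=\mu k.\cut D{D\cdot y.\cut yk}$. This term is in $\CNF^\mu$, and its only reduct there is $Q$ itself. If $f(\Omega)\conv Q$, then $\nf f(\Omega)\conv Q$ by Lemma \ref{lem:n}, and so $\nf f(\Omega)\redd Q$ by confluence. Hence $f(\Omega)\redd Q$ in $\VFS^\mu$, and in $\VFS$ if $f(\Omega)$ is pure. By (\ref{eq:grow}), $Q$ has infinitely many reducts, a contradiction.

\emph{Item 3.} Take variables $u:A\imp B$ and $v:A$. Let $M_1=(\lb x.ux)v$ and $M_2=\lt z{uv}z$, and write $\kappa_0=y.\cut yk$. Then
\[
f(M_1)=\mu k.\cut{\lb x.\mu a.\cut u{x\cdot z.\cut za}}{v\cdot\kappa_0}\ \redd\ \mu k.\cut u{v\cdot z.\cut z{\kappa_0}}=f(M_2).
\]
Put $Y=f(M_2)$, and suppose $(f,g)$ is a Galois connection. Then $M_1\redd g(Y)$, $M_2\redd g(Y)$ and $f(g(Y))\redd Y$. The reducts of $M_1$ are $M_1$, $\lt xv{ux}$ and $uv$. Those of $M_2$ are $M_2$ and $uv$. So $g(Y)=uv$. But $f(uv)=\mu k.\cut u{v\cdot\kappa_0}$ is normal and differs from $Y$, a contradiction.
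\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pure}]
If $M$ is in $\lbc$, then $M^\bullet$ is pure. Conversely, induction shows that for a pure command $S$, the jump $S^\natural$ is $k$-plain and $S^\natural\backslash k$ is in $\lbc$. So $(\cdot)^\natural$ sends pure terms into $\lbc$. The maps $\qq$ and $\rr$ preserve purity, and both $\lbc$ and the pure parts are closed under reduction. Hence the reflections of Theorems \ref{thm:refl} and \ref{thm:sub} restrict to these fragments. The remaining claims follow from Theorem \ref{thm:no}(1) and the isomorphisms of \cite{ESM} recalled before the corollary.
\end{proof}

\end{document}
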